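\documentclass[reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\modG}{\vert G\vert_{\Theta}}
\newcommand{\bGhat}{\widehat{\beta G}}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\SC}{Stone-\v{C}ech}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{mainTheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{restated}{Theorem~\ref{main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\setenumerate{label={\normalfont (\roman*)},itemsep=0pt}

\begin{document}

\title[Tangles as components of the Stone-\v{C}ech remainder]{Tangles as components of the Stone-\v{C}ech remainder: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

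\keywords{infinite graph; Stone-\v{C}ech compactification; end; tangle}
\subjclass[2010]{54D35, 05C63}

\begin{abstract}
We give a short and elementary proof of the theorem of Kurkofka and Pitz that the tangle compactification of a graph arises from its \SC\ compactification by making the graph open and contracting the components of the remainder.
\end{abstract}

\maketitle

\section{Introduction}

The ends of a connected locally finite graph compactify it, and they can be recovered from its \SC\ compactification as the connected components of the remainder, see e.g.~\cite[\S VI.3]{AN}. Once vertices of infinite degree are allowed, there may be too few ends for either purpose: an infinite star has none.

Diestel~\cite{D} found a replacement in the tangles of Robertson and Seymour~\cite{RS}. He showed that the $\aleph_0$-tangles of an arbitrary graph $G$ are the points at infinity of a compactification $\modG$, the \emph{tangle compactification}, and he asked how this space is related to the \SC\ compactification $\beta G$. Kurkofka and Pitz gave the answer:

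\begin{mainTheorem}[\cite{KP}]\label{main}
Let $G$ be any graph. If we declare $G$ to be open in $\beta G$ and contract every connected component of the remainder $G^*=\beta G\setminus G$ to a point, then the resulting space is the tangle compactification $\modG$.
\end{mainTheorem}

The obstacle to proving this is that $G^*$ and its components need not be compact. To overcome it, Kurkofka and Pitz represent $\beta G$ as a quotient of the \SC\ compactification of a sum of intervals, and bring in the theory of non-standard intervals~\cite{Hart}. They then pass to a compact auxiliary remainder, derive a Separating Lemma for `tame' sets from the \v{S}ura-Bura Lemma, and match the auxiliary remainder with the tangle space through an inverse limit of finite spaces. We know of no other proof. (A recent description of the tangle space by Stone duality is due to Mar and Boska~\cite{MB}.)

The proof given here needs none of these tools, nor does it use that $\modG$ or the tangle space is compact. We write down a map $\pi\colon\beta G\to\modG$ and check that it is a quotient map with the right fibres. The new idea lies in the proof that the fibres are connected. Given two points of a fibre, we choose a neighbourhood of each vertex that is so small that its closure misses both points. Deleting these neighbourhoods cuts out of the fibre a \emph{compact} set which still contains the two points, and this set is connected for much the same reason as a nested intersection of continua is. As a by-product, every compact subset of a component of $G^*$ lies in a subcontinuum of $G^*$.

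Some of our steps have ancestors in~\cite{KP}. Our definition of $\pi$ is, in effect, the description of the components of $G^*$ at which Kurkofka and Pitz arrive in their Theorem~5.24. That all these components meet the closure of the vertex set is their Lemma~5.2. And two devices occur in the proof of their Separating Lemma~5.12: sorting the components left by a finite separator into two disjoint open sets, and enlarging a separator to absorb finitely many stray edges. No result of~\cite{KP} is assumed.

Section~\ref{sec:background} contains the definitions. In Section~\ref{sec:fibres} we construct $\pi$ and identify its fibres, and in Section~\ref{sec:quotient} we show that it is a quotient map.

\section{Background on the two compactifications}\label{sec:background}

Throughout, $G=(V,E)$ is a simple graph of any cardinality. It need not be connected.

\subsection{Graphs as spaces}
We identify $G$ with its 1-complex. Thus every edge is a copy of $[0,1]$, and a subset of $G$ is closed if and only if it meets every edge in a closed set. In particular, subgraphs and sets of vertices are closed, and finite subgraphs are compact. A \emph{star around} a vertex $v$ consists of $v$ and a half-open segment $[v,i_e)$ of every edge $e$ at $v$, where $i_e$ is an inner point of $e$. The stars around $v$ form a basis of open neighbourhoods of $v$. Like every CW complex, $G$ is a normal Hausdorff space, and each of its compact subsets lies in a finite subgraph \cite[Propositions~A.3 and~A.1]{Hatcher}.

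\subsection{Tangles}
A \emph{separation} of $G$ is a set $\{A,B\}$ of subsets of $V$, its \emph{sides}, such that $G[A]\cup G[B]=G$ and $A\cap B$ is finite. Its \emph{orientations} are $(A,B)$ and $(B,A)$. We work with the original definition of Robertson and Seymour.\footnote{In~\cite{KP}, $\aleph_0$-tangles are introduced as the consistent orientations that contain no finite star of separations with finite interior. The two definitions are equivalent, see~\cite{D}.}

\begin{definition}
An \emph{$\aleph_0$-tangle}, or \emph{tangle} for short, is a set $\tau$ consisting of exactly one orientation of every separation, such that
\[
G[A_1]\cup G[A_2]\cup G[A_3]\neq G
\]
for all $(A_1,B_1),(A_2,B_2),(A_3,B_3)\in\tau$, distinct or not. A set $A\subseteq V$ is \emph{$\tau$-small} if $(A,B)\in\tau$ for some $B$. The set of all tangles is denoted by $\Theta$.
\end{definition}

The following properties are standard, cf.~\cite[\S1]{D}.

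\begin{lemma}\label{small}
Let $\tau$ be a tangle. Then $V$ is not $\tau$-small, every finite subset of $V$ is $\tau$-small, and the union of two $\tau$-small sets is $\tau$-small.
\end{lemma}
\begin{proof}
The first claim holds because $G[V]=G$. It implies the second, since $\{X,V\}$ is a separation for every finite $X\subseteq V$. For the third, let $(A,B),(C,D)\in\tau$. Then $G[A]\cup G[C]\cup G[B\cap D]=G$. Hence $\{A\cup C,B\cap D\}$ is a separation, and $\tau$ cannot orient it as $(B\cap D,A\cup C)$.
\end{proof}

\subsection{The tangle compactification}
The space $\modG$ has the point set $G\sqcup\Theta$. Its topology is generated by the open subsets of $G$ and the sets
\[
\cO(A,B):=(G\setminus G[A])\cup\{\,\tau\in\Theta\mid (A,B)\in\tau\,\},
\]
one for every oriented separation $(A,B)$. In the notation of~\cite{KP}, this is the set $\cO_{\modG}(X,\cC)$, where $X=A\cap B$ and $\cC$ consists of the components of $G-X$ inside $B\setminus A$. The subspace $\Theta$ of $\modG$ is the \emph{tangle space}.

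\subsection{The \texorpdfstring{\SC}{Stone-Cech} compactification}
Recall that $\beta G$ is a compact Hausdorff space with $G$ as a dense subspace, and that every continuous map $G\to[-1,1]$ extends continuously to $\beta G$. A bar always denotes closure in $\beta G$, so $\cl{Z}\cap G=Z$ for every closed subset $Z$ of $G$.

Declaring $G$ to be open turns $\beta G$ into a space $\bGhat$. Its open sets are the unions $O\cup O'$ with $O$ open in $\beta G$ and $O'$ open in $G$. Note that $\bGhat$ and $\beta G$ induce the same topology on $G^*$.

We use the compactness of $\beta G$ in the following form.

\begin{fact}\label{directed}
Let $\cZ$ be a non-empty family of closed subsets of $\beta G$ such that the intersection of any two members includes a member. Then every open set that includes $\bigcap\cZ$ includes a member of $\cZ$. In particular, $\bigcap\cZ\neq\emptyset$ if $\emptyset\notin\cZ$.
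\end{fact}

By Lemma~\ref{small}, this applies whenever $\tau$ is a tangle and $\cZ$ consists of closed sets $Z(A)$, one for every $\tau$-small set $A$, that shrink as $A$ grows.

\section{From the remainder to the tangle space}\label{sec:fibres}

\subsection{Every point of the remainder defines a tangle}
Our first lemma is a special case of a familiar property of the \SC\ compactification of a normal space.

\begin{lemma}\label{sides}
If $\{A,B\}$ is a separation, then every point $p\in G^*$ lies in exactly one of $\cl{G[A]}$ and $\cl{G[B]}$.
\end{lemma}
\begin{proof}
It lies in at least one, since $G[A]\cup G[B]$ is dense in $\beta G$. As $G[A\cap B]$ is compact and misses $p$, there is a continuous $f\colon\beta G\to[0,1]$ that vanishes on $G[A\cap B]$ and has $f(p)=1$. The function on $G$ that equals $f$ on $G[A]$ and $-f$ on $G[B]$ is continuous. Its extension to $\beta G$ equals $f$ on $\cl{G[A]}$ and $-f$ on $\cl{G[B]}$, so $p$ cannot lie in both sets.
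\end{proof}

Hence, for every $p\in G^*$, the set of oriented separations
\[
\tau_p:=\big\{\,(A,B)\;\big\vert\; p\notin\cl{G[A]}\,\big\}
\]
contains exactly one orientation of every separation. It is a tangle, because three sets whose closures miss $p$ cannot cover $G$. We define
\[
\pi\colon\beta G\to\modG
\]
to be the identity on $G$ and to send each $p\in G^*$ to $\tau_p$. Then every oriented separation $(A,B)$ satisfies
\begin{equation}\label{preimage}
\pi^{-1}\big(\cO(A,B)\big)=\beta G\setminus\cl{G[A]}.
\end{equation}

To see that $\pi$ is onto, we consider for every tangle $\tau$ the set
\[
V^*_\tau:=\bigcap\big\{\,\cl{V\setminus A}\;\big\vert\; A\text{ is $\tau$-small}\,\big\}.
\]

\begin{lemma}\label{onto}
For every tangle $\tau$ we have $\emptyset\neq V^*_\tau\subseteq\pi^{-1}(\tau)$.
\end{lemma}
\begin{proof}
Since $V$ is not $\tau$-small, $V^*_\tau$ is non-empty by Fact~\ref{directed}. Since the sets $V\setminus A$ are closed in $G$ and every vertex lies in a $\tau$-small set, $V^*_\tau$ avoids $G$. If $p\in V^*_\tau$ and $(A,B)\in\tau$, then $p\in\cl{V\setminus A}\subseteq\cl{G[B]}$, so $(A,B)\in\tau_p$ by Lemma~\ref{sides}. Thus $\tau\subseteq\tau_p$, and hence $\tau=\tau_p$.
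\end{proof}

\subsection{The fibres are connected}
The next lemma is the heart of the proof.

\begin{lemma}\label{continuum}
Let $\tau$ be a tangle. Every compact set $K\subseteq\pi^{-1}(\tau)$ is included in a compact connected subset of $G^*$.
\end{lemma}
\begin{proof}
As $\beta G$ is Hausdorff and $K$ is compact, we can choose around every vertex $v$ a star $S_v$ with $\cl{S_v}\cap K=\emptyset$. For $A\subseteq V$ put
\[
D(A):=G\setminus\Big(G[A]\cup\bigcup_{v\in A}S_v\Big).
\]
This set shrinks as $A$ grows. It consists of $G-A$ and, for every edge $vw$ with $v\in A$ and $w\notin A$, the closed segment $vw\setminus S_v$, which contains $w$. So $D(A)$ is closed in $G$, and it is the union of connected sets $C^+$, where $C$ runs through the components of $G-A$ and $C^+$ is $C$ together with the segments attached to it. We show that the compact set
\[
L:=\bigcap\big\{\,\cl{D(A)}\;\big\vert\; A\text{ is $\tau$-small}\,\big\}
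\]
is as required.

First, $L\subseteq G^*$. Indeed, every point of $G$ lies in $G[A]$ for some finite, and hence $\tau$-small, set $A$. It then lies outside $D(A)=\cl{D(A)}\cap G$.

Second, $K\subseteq L$. Let $(A,B)\in\tau$. For $v\in A\setminus B$ we have $S_v\subseteq G[A]$, so
\[
G=D(A)\cup G[A]\cup\bigcup_{v\in A\cap B}S_v .
\]
This union is finite, and $K$ avoids $\cl{G[A]}$ and every $\cl{S_v}$. Hence $K\subseteq\cl{D(A)}$.

Third, $L$ is connected. Otherwise, being compact, it is covered by two disjoint open sets $O_1,O_2\subseteq\beta G$ that both meet it. By Fact~\ref{directed} there is $(A,B)\in\tau$ with $D(A)\subseteq O_1\cup O_2$. For each component $C$ of $G-A$, the connected set $C^+$ lies in $O_1$ or in $O_2$. Let $W_i$ be the set of all vertices of the components $C$ with $C^+\subseteq O_i$, and let $X=A\cap B$. All neighbours of vertices in $W_2$ lie in $X\cup W_2$, so $\{A\cup W_1,\,X\cup W_2\}$ is a separation. One of its sides is $\tau$-small, so by Lemma~\ref{small} one of $A\cup W_1$ and $A\cup W_2$ is $\tau$-small, say $A\cup W_1$. Every set $C^+$ in $O_1$ is included in $G[A\cup W_1]$, and therefore $D(A\cup W_1)\subseteq O_2$. But then $L\subseteq\cl{O_2}$ misses $O_1$, a contradiction.
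\end{proof}

\begin{corollary}\label{components}
The connected components of $G^*$ are precisely the sets $\pi^{-1}(\tau)$ with $\tau\in\Theta$.
\end{corollary}
\begin{proof}
By Lemma~\ref{sides}, every separation $\{A,B\}$ splits $G^*$ into the two disjoint relatively closed sets $\cl{G[A]}\cap G^*$ and $\cl{G[B]}\cap G^*$. A component of $G^*$ lies in one of them, so all its points orient $\{A,B\}$ in the same way. Hence $\pi$ is constant on components. Conversely, each set $\pi^{-1}(\tau)$ is non-empty by Lemma~\ref{onto}, and any two of its points lie in the same component by Lemma~\ref{continuum}.
\end{proof}

\section{The tangle compactification as a quotient}\label{sec:quotient}

It remains to compare the topologies. Call a set $O\subseteq\beta G$ \emph{saturated} if, for every tangle $\tau$, it either includes or avoids $\pi^{-1}(\tau)$.

\begin{lemma}\label{neighbourhood}
Let $O$ be a saturated open subset of $\beta G$, and let $\tau$ be a tangle with $\pi^{-1}(\tau)\subseteq O$. Then there is a $\tau$-small set $A'$ with $\beta G\setminus\cl{G[A']}\subseteq O$.
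\end{lemma}
\begin{proof}
We have $V^*_\tau\subseteq O$ by Lemma~\ref{onto}, so Fact~\ref{directed} yields $(A,B)\in\tau$ with $\cl{V\setminus A}\subseteq O$. Consider any point $p\in G^*\cap\cl{G[B]}$. Then $A$ is $\tau_p$-small, whence $V^*_{\tau_p}\subseteq\cl{V\setminus A}\subseteq O$. By Lemma~\ref{onto} this means that $O$ meets $\pi^{-1}(\tau_p)$, and so $p\in O$.

Thus the compact set $\cl{G[B]}\setminus O$ is a subset of $G$. It therefore lies in $G[X]$ for some finite $X\subseteq V$. The set $A':=A\cup X$ is $\tau$-small by Lemma~\ref{small}, and
\[
\beta G=\cl{G[A]}\cup\cl{G[B]}\subseteq\cl{G[A]}\cup G[X]\cup O\subseteq\cl{G[A']}\cup O.\qedhere
\]
\end{proof}

We can now prove the main theorem, in the following explicit form.

\begin{restated}
For every graph $G$, the map $\pi\colon\bGhat\to\modG$ is a quotient map. It is the identity on $G$, and its fibres over the tangles are the connected components of~$G^*$. Hence it induces a homeomorphism from the space obtained from $\bGhat$ by contracting these components onto $\modG$.
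\end{restated}
\begin{proof}
By Corollary~\ref{components}, the map $\pi$ is onto and has the stated fibres. It is continuous by~\eqref{preimage} and because the open subsets of $G$ are open in $\bGhat$.

Now let $U\subseteq\modG$ be such that $\pi^{-1}(U)$ is open in $\bGhat$; we have to show that $U$ is open. Write $\pi^{-1}(U)=O\cup O'$ with $O$ open in $\beta G$ and $O'$ open in $G$. Then $U\cap G=(O\cap G)\cup O'$ is open in $G$, and hence in $\modG$. Moreover, $O\cap G^*=\pi^{-1}(U\cap\Theta)$, so $O$ is saturated. For every tangle $\tau\in U$, Lemma~\ref{neighbourhood} and~\eqref{preimage} therefore provide $(A',B')\in\tau$ with
\[
\pi^{-1}\big(\cO(A',B')\big)\subseteq O\subseteq\pi^{-1}(U).
\]
As $\pi$ is onto, we obtain $\tau\in\cO(A',B')\subseteq U$. So $U$ is open.
\end{proof}

The description of the tangle space in \cite[Theorem~5.23]{KP} follows at once.

\begin{corollary}
The tangle space of any graph $G$ is homeomorphic to the quotient of $G^*$ in which every connected component is contracted to a point.
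\end{corollary}
\begin{proof}
The set $\Theta$ is closed in $\modG$, so the quotient map $\pi$ restricts to a quotient map from $\pi^{-1}(\Theta)=G^*$ onto $\Theta$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AN}
J.M. Aarts and T.~Nishiura, \emph{Dimension and Extensions}, North-Holland Mathematical Library, vol.~48, North-Holland, 1993.

\bibitem{D}
R.~Diestel, \emph{Ends and tangles}, Abh.\ Math.\ Sem.\ Univ.\ Hamburg \textbf{87} (2017), 223--244, arXiv:1510.04050.

\bibitem{Hart}
K.P. Hart, \emph{The \v{C}ech-Stone compactification of the real line}, Recent Progress in General Topology, North-Holland, 1992, pp.~317--352.

\bibitem{Hatcher}
A.~Hatcher, \emph{Algebraic Topology}, Cambridge University Press, 2002.

\bibitem{KP}
J.~Kurkofka and M.~Pitz, \emph{Tangles and the Stone-\v{C}ech compactification of infinite graphs}, J.~Combin.\ Theory (Series B) \textbf{146} (2021), 34--60, arXiv:1806.00220. Statement numbers refer to the revised arXiv version.

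\bibitem{MB}
V.~Mar and G.~Boska, \emph{Describing ends and tangles (and their edge variants) through Boolean algebras and functors}, preprint (2026), arXiv:2606.17201.

\bibitem{RS}
N.~Robertson and P.D. Seymour, \emph{Graph Minors. X. Obstructions to tree-decomposition}, J.~Combin.\ Theory (Series B) \textbf{52} (1991), 153--190.

\end{thebibliography}

\end{document}
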